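\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ddc}{dd^c}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathcal R}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\Bs}{\mathrm{Bs}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step~#1.}}

\title{A sharp analytic Bertini theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a linear system not composed with a pencil, we show that the exceptional set in the analytic Bertini theorem has logarithmic capacity zero outside a proper Zariski closed set, and that this is optimal. This sharpens a theorem of Xia.
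\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a base-point free linear system of dimension $N$ on a connected complex projective manifold $X$ of dimension $n$, and let $p\colon X\to\PP^N$ be the associated morphism. Consider a quasi-plurisubharmonic (quasi-psh) function $\varphi$ on $X$. Its multiplier ideal sheaf $\I(\varphi)$ consists of the germs $f$ such that $|f|^2e^{-\varphi}$ is locally integrable. We are interested in the restriction formula
\begin{equation}\label{eq:res}
\I(\varphi|_H)=\I(\varphi)|_H,\qquad H\in\Lambda,
\end{equation}
where the right-hand side means $\I(\varphi)\cdot\mathcal O_H$, and $\I(-\infty)=0$. For smooth $H$, the inclusion $\subseteq$ follows from the Ohsawa--Takegoshi theorem. Let $\mathcal B(\varphi)$ be the set of $H\in\Lambda$ which are singular or violate \eqref{eq:res}. How large can this set be?

Fujino and Matsumura \cite{FM21} showed that its complement is dense, and Meng and Zhou \cite{MZ21} that it has Lebesgue measure zero. Answering a question of Boucksom recorded in \cite{Fuj23}, Xia \cite{Xia22} proved that it is pluripolar. He recently obtained the same conclusion for non-projective fibrations \cite{Xia26}. Since $\mathcal B(\varphi)$ need not lie in a countable union of proper subvarieties, it was suggested in \cite{Xia22} that pluripolarity is the optimal conclusion. We show that much more is true, and we determine the exact answer.

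\begin{theorem}\label{thm:main}
Assume that $\dim p(X)\geq 2$.
\begin{enumerate}
\item For every quasi-psh function $\varphi$ on $X$, there is a proper Zariski closed set $Z\subseteq\Lambda$ such that $\mathcal B(\varphi)\setminus Z$ has logarithmic capacity zero.
\item Conversely, every subset of $\Lambda$ of logarithmic capacity zero is contained in $\mathcal B(\varphi)$ for some quasi-psh function $\varphi$ on $X$.
\end{enumerate}
\end{theorem}

Here the capacity is that of the kernel $-\log\operatorname{dist}(H,H')$ on the real $2N$-dimensional manifold $\Lambda$; see Definition~\ref{def:cap}. A set of capacity zero is pluripolar and has Hausdorff dimension $0$, whereas a pluripolar set can have dimension $2N-2$. The set $Z$ cannot be omitted. When $\dim p(X)=1$ the conclusion fails in general, and \cite{Xia22} already gives the exact answer; see Remark~\ref{rmk:pencil}.

One advantage of Theorem~\ref{thm:main} is that it survives the passage to subfamilies. For instance, \eqref{eq:res} holds quasi-everywhere on every complex curve in $\Lambda\setminus Z$, algebraic or not (Corollary~\ref{cor:curve}), although such a curve is itself pluripolar.

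As in \cite{Xia22}, we use the determinant of an $L^2$-metric and Berndtsson's positivity theorem \cite{Ber09}. The additional ingredients are a Monge--Amp\`ere mass count on the incidence variety and a supermartingale on dyadic cubes in $\Lambda$. The mass count is in the spirit of Demailly's self-intersection inequalities \cite{Dem92}, with unbalanced degrees as in Faltings' product theorem \cite{Fal91}. The random choice of a dyadic grid is borrowed from \cite{NTV03}.

\section{Sharp analytic Bertini theorem}

We assume that $\dim p(X)\geq2$ unless stated otherwise. We put $d=n-1$ and $\ddc=\frac{i}{\pi}\partial\bar\partial$. Monge--Amp\`ere operators of bounded functions are those of Bedford and Taylor.

\begin{definition}\label{def:cap}
A finite positive measure $\mu$ on $\Lambda$ has \emph{finite energy} if $\log\operatorname{dist}$ is integrable for $\mu\otimes\mu$, where $\operatorname{dist}$ is the Fubini--Study distance. A subset of $\Lambda$ has \emph{logarithmic capacity zero} if it is contained in a Borel set which is null for all measures of finite energy.
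\end{definition}

This class is stable under countable unions. See \cite{AA19} for a study of this capacity on projective space. The following fact is classical.

\begin{lemma}\label{lem:polar}
If $\Sigma\subseteq\Lambda$ has logarithmic capacity zero, there is a probability measure $\mu$ on $\Lambda$ with $\int\log\operatorname{dist}(H,H')\,d\mu(H')=-\infty$ for all $H\in\Sigma$.
\end{lemma}

\begin{proof}
We may assume that $\Sigma$ is a Borel subset of a small ball in $\CC^N$. The energy kernel of the Bessel capacity $C_{N,2}$ on $\mathbb R^{2N}$ is comparable to $-\log|\lambda-\lambda'|$ on this ball. By capacitability and the existence of capacitary measures \cite[Chapter~2]{AH96}, there are open sets $O_j\supseteq\Sigma$ and measures $\mu_j$ of mass at most $2^{-j}$, supported near the ball, with $-\int\log|\lambda-\lambda'|\,d\mu_j(\lambda')\geq1$ almost everywhere on $O_j$. By superharmonicity this holds everywhere on $O_j$. Normalize $\sum_j\mu_j$.
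\end{proof}

Here is an outline of the proof of Theorem~\ref{thm:main}(1). We truncate $\varphi$ at the level $-L$, push its restriction to $H$ forward to $\PP^d$, and average over the members within distance $e^{-\tau}$ of $H$. The main point is that, for almost every $H$ with respect to a measure of finite energy, the result decreases by at most $\varepsilon L$ between $\tau=AL$ and $\tau=\infty$, for infinitely many $L$. The mass count handles the scales up to a power of $L$, and the supermartingale handles the remaining ones. At the scale $\tau=AL$, one can replace $\varphi$ by a single Demailly approximation, to which the algebraic Bertini theorem applies.

\subsection{Pushing forward to projective space}

Let $\omega$ be the Fubini--Study form of $\PP^d$. We write $dz=\omega^d$ and $|S|=\int_Sdz$, and $\|\cdot\|$ is the supremum norm on $\PP^d$.

Fix a basis $y_0,\dots,y_N$ of the space of sections defining $\Lambda$. We use the metric with $\sum|y_j|^2=1$, whose curvature $\alpha$ is semipositive. For $\lambda\in\CC^N$ put
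\[
y_\lambda=y_0+\lambda_1y_1+\dots+\lambda_Ny_N,\qquad H_\lambda=\operatorname{div}y_\lambda,\qquad \ell_\lambda=\log|y_\lambda|.
\]
Fix a very ample line bundle with a metric whose curvature $\theta$ is K\"ahler, and sections $f_0,\dots,f_d$ of it whose common zero set $\Bs$ is finite. We call $\pi=[f_0:\dots:f_d]\colon X\setminus\Bs\to\PP^d$ a \emph{projection}. With $g=\frac12\log\sum|f_j|^2$ we have $\theta+\ddc g=\pi^*\omega$. On each member of $\Lambda$ avoiding $\Bs$, the map $\pi$ is finite of degree $D=\int_X\theta^d\wedge\alpha$.

The incidence variety $\{(x,H):x\in H\}$ is a $\PP^{N-1}$-bundle over $X$. Blowing it up over the members that meet $\Bs$, we get a projective manifold $U$ of dimension $d+N$ on which $(x,H)\mapsto(\pi(x),H)$ is a morphism. Fix a K\"ahler form $\omega_U$ on $U$. Choose a non-zero polynomial $\Theta(z,\lambda)$ on $\CC^d\times\CC^N$ such that this morphism is finite and \'etale over $\{\Theta\neq0\}$. For some $k>\deg\Theta$ put
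\[
\xi=\log|\Theta|-k\log\bigl((1+|z|^2)(1+|\lambda|^2)\bigr),
\]
and scale $\Theta$ so that $\xi\leq0$. Then $e^\xi$ is the norm of a holomorphic section on $\PP^d\times\Lambda$.

Let $\Lambda^\circ$ be a non-empty Zariski open subset of $\CC^N$ on which $H_\lambda$ is smooth, irreducible and disjoint from $\Bs$, and $\Theta(\cdot,\lambda)\not\equiv0$. It exists by Bertini's theorem \cite[Th\'eor\`eme~6.3]{Jou83}; this is where we use $\dim p(X)\geq2$.

Fix a ball $B\Subset\Lambda^\circ$ of diameter at most $1$. Fix $\tau_*\geq1$ so large that the closed $e^{-\tau_*}$-neighbourhood of $\overline B$ lies in $\Lambda^\circ$ and the compact set
\[
W=\{x\in X:|y_\lambda(x)|\leq e^{-\tau_*}\text{ for some }\lambda\in\overline B\}
\]
avoids $\Bs$. A constant is called \emph{uniform} if it depends only on the data chosen before $B$. The positive constants $C,c$ may also depend on $B$, on $\tau_*$ and on the measure $\mu$ introduced later. The number $L$ is always sufficiently large in terms of all these data.

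Until the end of Section~\ref{sec:estimate}, $\phi$ is a smooth $\theta$-psh function with $-L\leq\phi\leq0$. No constant depends on $\phi$ or $L$. The function $\psi=\phi-g$ is $\pi^*\omega$-psh on $X\setminus\Bs$. Counting points with multiplicity, put
\[
\Phi(z,\lambda)=\frac1D\sum_{x\in H_\lambda,\ \pi(x)=z}\psi(x).
\]
This is a continuous $\omega$-psh function on $\PP^d\times\Lambda^\circ$. For $\lambda\in\overline B$ and $\tau\in[\tau_*,\infty]$, let $\Phi(z,\lambda,\tau)$ and $\ell_{\lambda,\tau}(x)$ be the means of $\Phi(z,\lambda')$ and $\ell_{\lambda'}(x)$ over the ball $|\lambda'-\lambda|\leq e^{-\tau}$. Then $\Phi(z,\lambda,\tau)$ is decreasing and convex in $\tau$, and bounded in absolute value by $2L$. As $y_{\lambda'}(x)$ is affine in $\lambda'$, we have
\begin{equation}\label{eq:ell}
\begin{gathered}
\ell_{\lambda,\tau}\geq\ell_\lambda,\quad\text{with equality where }|y_\lambda|\geq e^{-\tau},\\
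|\ell_{\lambda,\tau}-\max(\ell_\lambda,-\tau)|\leq C,\qquad 0\leq-\partial_\tau\ell_{\lambda,\tau}\leq\mathbf 1_{\{|y_\lambda|\leq e^{-\tau}\}}.
\end{gathered}
\end{equation}

Take a smooth function $\tilde\psi$ on $X$ equal to $\psi$ near $W$ and to $0$ near $\Bs$. For almost every $z$, the fibre $C_z=\pi^{-1}(z)$ is a smooth curve; put $\sigma_z=D^{-1}\ddc\tilde\psi|_{C_z}$. On $W$ this measure equals $D^{-1}(\theta+\ddc\phi)|_{C_z}$, so it is positive there and $\sigma_z(W)\leq C$. The Poincar\'e--Lelong formula gives
\begin{equation}\label{eq:rep}
\Phi(z,\lambda,\tau)=\langle\ell_{\lambda,\tau}\rangle(z),\qquad\text{where}\quad\langle v\rangle(z)=\frac1D\int_{C_z}\tilde\psi\,\alpha+\int_{C_z}v\,d\sigma_z.
\end{equation}
If $v\leq v'$ on $C_z$, with equality outside $W$, then $\langle v\rangle(z)\leq\langle v'\rangle(z)$.

We also regularize in $z$. Let $\R v$ be the average of $v\circ M$ against a standard smooth probability density on the unitary group $\mathrm U(d+1)$, supported within distance $e^{-2L}$ of the identity. The operator $\R$ preserves integrals and $\omega$-psh functions, and there is a uniform $k_0$ with
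\begin{equation}\label{eq:R}
\|\R v\|_{C^1}\leq e^{k_0L}\|v\|_{L^1}.
\end{equation}
The gradients of $\omega$-psh functions are uniformly bounded in $L^1$. Hence, for such a function $v$ and an automorphism $M$ of $\PP^d$ near the identity,
\begin{equation}\label{eq:L1}
\|v\circ M-v\|_{L^1}\leq C\operatorname{dist}(M,\mathrm{id}).
\end{equation}
Our main object is
\[
u_\lambda(\tau)=\R\Phi(\cdot,\lambda,\tau)\in C^0(\PP^d).
\]
We call $\|u_\lambda(\tau)-u_\lambda(\tau')\|$ the \emph{drop} of $\lambda$ over $[\tau,\tau']$. It is at most $4L$, it is subadditive, and it increases with the interval. For $2\tau_*\leq\tau\leq\tau'$, convexity and the definition of the mean give
\begin{equation}\label{eq:lip}
\|u_\lambda(\tau)-u_\lambda(\tau')\|\leq CL\,\frac{\tau'-\tau}{\tau},\qquad
\|u_\lambda(\tau)-u_{\lambda'}(\tau)\|\leq CLe^{\tau}|\lambda-\lambda'|.
\end{equation}
The same bounds hold for $\Phi(\cdot,\lambda,\tau)$.

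The next lemma says that two members are separated on most of the curves $C_z$. For $\lambda\neq\lambda'$ put
\[
b_z(\lambda,\lambda')=\log^+\frac{|\lambda-\lambda'|}{\inf_{C_z}\max(|y_\lambda|,|y_{\lambda'}|)}.
\]

\begin{lemma}\label{lem:trans}
There is a uniform $\gamma\in(0,1]$ such that, for distinct $\lambda,\lambda'\in\overline B$ and $t\geq0$,
\[
|\{z:b_z(\lambda,\lambda')\geq t\}|\leq Ce^{-\gamma t},\qquad|\{z:\xi(z,\lambda)\leq-t\}|\leq Ce^{-\gamma t}.
\]
\end{lemma}

\begin{proof}
A non-zero section $P$ of $\mathcal O_{\PP^d}(j)$, $j\geq1$, satisfies $|\{|P|\leq\epsilon\sup|P|\}|\leq C\epsilon^{1/j}$. This gives the second estimate.

For the first, write $\zeta\cdot y=\sum_{j\geq1}\zeta_jy_j$. The set
\[
\{(\pi(x),\lambda,[\zeta]):y_\lambda(x)=\zeta\cdot y(x)=0\}\subseteq\PP^d\times\Lambda^\circ\times\PP^{N-1}
\]
is Zariski closed. It contains no slice $\PP^d\times\{(\lambda,[\zeta])\}$, because $H_\lambda$ is integral and $\zeta\cdot y$ is not proportional to $y_\lambda$. Let $P$ be a tuple of polynomials defining it, homogeneous in $z$ and in $\zeta$, and evaluated on unit vectors. Then $\sup_z|P|\geq c$ for $\lambda\in\overline B$. By the Nullstellensatz, there is a uniform $j$ with
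\[
|P(\pi(x),\lambda,\zeta)|^j\leq C\bigl(|y_\lambda(x)|+|\zeta\cdot y(x)|\bigr),\qquad x\in W,\ \lambda\in\overline B.
\]
Take $\zeta=(\lambda'-\lambda)/|\lambda'-\lambda|$. If $b_z(\lambda,\lambda')>t\geq\tau_*$, the right-hand side is at most $Ce^{-t}$ at some $x\in C_z\cap W$. The sublevel estimate now applies to $P(\cdot,\lambda,\zeta)$.
\end{proof}

For an integer $1\leq\beta\leq e^L$, take a basis $P_1,\dots,P_q$ of $H^0(\PP^d,\mathcal O(\beta))$, and set
\[
F(v)=-\frac1{2\beta q}\log\det\Bigl(\int\langle P_i,P_j\rangle_{\mathrm{FS}}\,e^{-2\beta v}\,dz\Bigr)_{i,j},\qquad v\in C^0(\PP^d).
\]

\begin{lemma}\label{lem:F}
\leavevmode
\begin{enumerate}
\item The differential of $F$ at $v$ is a probability measure $V_v$, and $V_v\leq e^{4\beta\|v-v'\|}V_{v'}$. In particular $F$ is increasing and $1$-Lipschitz.
\item If $(z,t+it')\mapsto v_t(z)$ is continuous and $\omega$-psh, then $F(v_t)$ is convex in $t$.
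\item For $\tau\leq\tau'$,
\[
\|u_\lambda(\tau)-u_\lambda(\tau')\|\leq C\beta^d\bigl(F(u_\lambda(\tau))-F(u_\lambda(\tau'))\bigr)+CL/\beta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K_v(z)=\sup_P|P(z)|^2/\int|P|^2e^{-2\beta v}$ be the Bergman function. Then $V_v=q^{-1}K_ve^{-2\beta v}dz$, which gives (1).

Write $\mathcal O(\beta)=K_{\PP^d}\otimes\mathcal O(\beta+d+1)$. For a smooth family $v_t$, the $L^2$-metrics are semipositively curved by \cite[Theorem~1.2]{Ber09}. Taking determinants gives (2), and the continuous case follows by convolution.

For (3), put $v=u_\lambda(\tau)$ and $v'=u_\lambda(\tau')\leq v$. By \cite{Ohs88}, for any psh function $\chi$ on $\CC^d$ there is an entire function $P$ with $P(0)=1$ and $\int|P|^2e^{-\chi}(1+|z|^2)^{-d-1}\leq C_de^{-\chi(0)}$, the integral being taken for Lebesgue measure. Applying this in an affine chart centred at any point, with $\chi=2\beta v+\beta\log(1+|z|^2)$, gives $K_v\geq ce^{2\beta v}$. The mean value inequality and \eqref{eq:R} give $K_{v'}\leq e^{CL}e^{2\beta v'}$. All eigenvalues of the Gram matrix of $v'$ relative to that of $v$ are at least $1$, so the largest is at most their product. Hence $K_v/K_{v'}\leq e^{2\beta q(F(v)-F(v'))}$. As $q\leq C\beta^d$, this proves (3).
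\end{proof}

\subsection{A counting lemma}

Let $\frac12B$ be the ball concentric with $B$ of half the radius. What matters in the next lemma is that the bound is linear in $T/L$, whatever the value of $N$.

\begin{lemma}\label{lem:count}
Put $\nu_0=2(d+N)$. There is a uniform $A_0$ with the following property. If $0<\epsilon\leq1/2$ and $T\geq A_0L\epsilon^{-2}$, then the set of $\lambda\in\frac12B$ whose drop over $[T,2T]$ exceeds $\epsilon L$ is covered by at most $C\epsilon^{-\nu_0}T/L$ balls of radius $e^{-(1-\epsilon)T}$.
\end{lemma}

\begin{proof}
Put $k_1=4d+4$ and $\rho=\gamma\epsilon T/(6k_1+8)$. Since $\epsilon T\geq\sqrt{A_0LT}$, the quantities $L$, $T$ and $1/\epsilon$ are negligible compared with $e^{\rho/4}$.

\step{1} We construct two potentials on $U$. The functions $(z,\lambda)$ are local coordinates on $\{\xi>-\infty\}\subseteq U$, and the coordinate vector fields are rational on $U$. These fields and their derivatives are thus bounded by a power of $e^{-\xi}$. So there is a small uniform $\gamma'>0$ such that, on $\{\xi>-2\gamma'\rho\}$, we have $|z|\leq e^\rho$, and the translations by vectors of length at most $2e^{-\rho}$ are defined and $e^{-\rho/2}$-close to the identity in the $C^1$-norm of $U$.

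For $\tau\in\{T,2T\}$, let $\phi_\tau$ be the mean of the translates of $\phi$ by $(z',\lambda')$, with $|z'|\leq e^{-\rho}$ and $|\lambda'|\leq e^{-\tau}$. Put
\[
\delta=\frac{2L}{\gamma'\rho},\qquad v_\tau=\max(\phi_\tau+\delta\xi,-2L).
\]
We have $\delta\leq1$ if $A_0$ is large. As $v_\tau=-2L$ where $\xi\leq-\gamma'\rho$, it extends to a continuous $(\theta+C\delta\omega_U)$-psh function on $U$. Put $\Omega=\theta+\omega+C\delta\omega_U$. The form $\theta+\omega$ is generically pulled back from $X$, so $(\theta+\omega)^{d+2}=0$. Therefore
\begin{equation}\label{eq:total}
\int_U(\Omega+\ddc v_{2T})^{d+N}=\int_U\Omega^{d+N}\leq C\delta^{N-1}\leq C\Bigl(\frac{L}{\epsilon T}\Bigr)^{N-1}.
\end{equation}

Let $\Delta(z,\lambda)=\Phi(z,\lambda,T)-\Phi(z,\lambda,2T)\in[0,4L]$, and let $\Delta_\rho$ be its mean over the translations in $z$ of length at most $e^{-\rho}$. Consider the $D$ points of $U$ above a point $(z,\lambda)$ with $\lambda\in\overline B$ and $\xi>-2\gamma'\rho$. On each sheet $\psi$ is psh in $\lambda$, and $g$ is smooth near $W$. Hence, up to errors $O(e^{-\rho/2})$, the values of $\phi_T-\phi_{2T}$ at these points are non-negative and have average $\Delta_\rho(z,\lambda)$.

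\step{2} Let $\mathcal S$ be the compact set of $\lambda\in\overline B$ above which $v_T-v_{2T}\geq\epsilon L/10$ somewhere. We show that $\mathcal S$ splits into tiny pieces. If $\lambda\in\mathcal S$, then $\Delta_\rho(z,\lambda)\geq\epsilon L/(20D)$ at a point with $|z|\leq e^\rho$, so
\[
\int\Delta(z,\lambda)\,dz\geq e^{-k_1\rho}.
\]
Suppose that $\lambda_1,\dots,\lambda_J\in\mathcal S$ are at mutual distances at least $e^{-(1-\epsilon/2)T}$. By Lemma~\ref{lem:trans}, the sets $\{|y_{\lambda_i}|\leq e^{-T}\}\cap C_z$ are disjoint for all $z$ outside a set of measure $CJ^2e^{-\gamma\epsilon T/2}$. For these $z$, \eqref{eq:ell} and \eqref{eq:rep} give $\sum_i\Delta(z,\lambda_i)\leq T\sigma_z(W)\leq CT$. Thus
\[
Je^{-k_1\rho}\leq CT+CLJ^3e^{-(3k_1+4)\rho}.
\]
This fails for $J=\lceil e^{(k_1+1)\rho}\rceil$. So $\mathcal S$ is covered by fewer than this number of open balls of radius $e^{-(1-\epsilon/2)T}$. Each component $G$ of their union has diameter at most $e^{-(1-\epsilon)T}$, and $\mathcal S\cap G$ is compact.

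\step{3} Let $\lambda\in\frac12B$ have drop greater than $\epsilon L$ over $[T,2T]$. By \eqref{eq:R}, the set $\{\Delta(\cdot,\lambda)\geq\epsilon L/2\}$ has measure at least $\epsilon e^{-k_0L}/8$. By \eqref{eq:L1}, we have $\|\Delta_\rho(\cdot,\lambda)-\Delta(\cdot,\lambda)\|_{L^1}\leq Ce^{-\rho}$. Note that $\rho$ is at least a uniform multiple of $A_0L/\epsilon$. For a large uniform $A_0$, it follows from Lemma~\ref{lem:trans} that the compact set
\[
S=\{z:\xi(z,\lambda)\geq-\gamma'\rho/4,\ \Delta_\rho(z,\lambda)\geq0.45\,\epsilon L\}
\]
has measure at least $e^{-(k_0+1)L/\epsilon}$.

If $z\in S$ and $|\lambda'-\lambda|\leq e^{-3T}$, then $\delta\xi(z,\lambda')\geq-L$, so the truncation in $v_\tau$ has no effect there. By Step~1 and \eqref{eq:lip},
\begin{equation}\label{eq:gap}
v_T-v_{2T}\geq0.4\,\epsilon L\quad\text{at some point above }(z,\lambda').
\end{equation}
In particular this ball of parameters $\lambda'$ lies in one component $G$, and $G\subseteq B$.

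Let $\chi$ be the global $\omega$-psh extremal function of $S$, normalized by $\sup\chi=0$. It attains its minimum almost everywhere on $S$, and $(\omega+\ddc\chi)^d$ is a probability measure on $S$; see \cite{GuZe05}. Since $\int e^{-\chi}dz\leq C$, we get $\chi\geq-CL/\epsilon$. On the preimage $U_G$ of $G$, put
\[
v=v_T-\frac{\epsilon L}{10}+c\epsilon^2\chi(z)+\frac{\epsilon L}{30T}\max(\log|\lambda'-\lambda|,-3T).
\]
For small $c$, this function is $\Omega$-psh and $v_T-0.3\,\epsilon L\leq v\leq v_T-0.1\,\epsilon L$. So $\max(v,v_{2T})=v_{2T}$ outside the preimage of the compact set $\mathcal S\cap G$. By Stokes' theorem,
\[
\int_{U_G}(\Omega+\ddc v_{2T})^{d+N}=\int_{U_G}(\Omega+\ddc\max(v,v_{2T}))^{d+N}\geq\int_{\{v>v_{2T}\}}(\Omega+\ddc v)^{d+N}.
\]
The last measure dominates $c\,\epsilon^{2d}(\epsilon L/T)^N$ times the pull-back of a product probability measure on $S\times\{|\lambda'-\lambda|=e^{-3T}\}$. By \eqref{eq:gap}, each point of this product has a preimage in $\{v>v_{2T}\}$. Hence $U_G$ carries mass at least $c\,\epsilon^{2d}(\epsilon L/T)^N$. By \eqref{eq:total}, there are at most $C\epsilon^{-\nu_0}T/L$ such components $G$.
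\end{proof}

\subsection{Dyadic cubes}

Given a translate of the dyadic grid of $\mathbb R^{2N}$, let $e^{-\kappa(\lambda,\lambda')}$ be the side of the smallest dyadic cube containing $\lambda$ and $\lambda'$, with $\kappa(\lambda,\lambda)=\infty$. We abbreviate $\kappa=\kappa(\lambda,\lambda')$ and $b_z=b_z(\lambda,\lambda')$.

\begin{definition}
A non-zero measure $\mu$ with compact support $K\subseteq\frac12B$ is \emph{adapted} if, for some translate of the grid and all distinct $\lambda,\lambda'\in K$,
\[
\kappa\geq1,\qquad c\kappa^{-2}e^{-\kappa}\leq|\lambda-\lambda'|\leq Ce^{-\kappa},
\]
and moreover $\int\kappa\,d\mu(\lambda')\leq1$ for all $\lambda\in K$.
\end{definition}

\begin{lemma}\label{lem:adapted}
A Borel subset of $\frac12B$ which does not have logarithmic capacity zero contains the support of an adapted measure.
\end{lemma}

\begin{proof}
Take a non-zero measure of finite energy carried by the set, and translate the grid at random. A given point lies within distance $2^{-j}j^{-2}$ of the boundary of its cube of side $2^{-j}$ with probability $O(j^{-2})$. By Borel--Cantelli and Fubini, for some translate this happens only finitely often at almost every point. Restrict to a compact subset of positive measure on which the logarithmic potential is bounded, on which this never happens for $j\geq j_0$, and which lies in one cube of side $2^{-j_0}$, with $j_0\geq2$. Then multiply the measure by a small constant.
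\end{proof}

Fix an adapted measure $\mu$. It has no atoms and mass at most $1$. From now on a \emph{cube of level} $\tau\in[0,\infty]$ is a set $Q(\lambda,\tau)=\{\lambda'\in K:\kappa\geq\tau\}$ with $\lambda\in K$. The level $\tau_P$ of a cube $P$ is regarded as part of its data. Cubes are compact, and any two are nested or disjoint. Those of finite level have positive mass. A ball of radius $e^{-\tau}$ meets at most $C$ cubes of level $\tau$. Put
\[
m(\lambda,\tau)=\mu(Q(\lambda,\tau)),\qquad s_\lambda(\tau)=\int_0^\tau m(\lambda,t)\,dt=\int\min(\kappa,\tau)\,d\mu(\lambda')\leq1.
\]
In particular $m(\lambda,\tau)\leq1/\tau$.

We call $s_\lambda$ the \emph{clock} of $\lambda$. Let $\tau_\lambda(s)$ be its inverse, with $\tau_\lambda(s)=\infty$ for $s\geq s_\lambda(\infty)$, and write $u_\lambda[s]=u_\lambda(\tau_\lambda(s))$. The clocks of $\lambda$ and $\lambda'$ agree on $[0,\kappa]$. Thus $s_P=s_\lambda(\tau_P)$ does not depend on $\lambda\in P$, and
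\begin{equation}\label{eq:ultra}
\min(\tau_\lambda(s),\kappa)=\min(\tau_{\lambda'}(s),\kappa).
\end{equation}

To compare this tree of cubes with the geometry of $C_z$, note that
\begin{equation}\label{eq:near}
-\ell_{\lambda'}(x)\leq\kappa+2\log\kappa+C+b_z\qquad\text{if }x\in C_z\text{ and }|y_\lambda(x)|\leq|y_{\lambda'}(x)|.
\end{equation}
For $0<m\leq L^{-20}$, put
\[
w=w(m)=\bigl(L+\log(1/m)\bigr)^2\leq Cm^{-1/10},\qquad G_z=\Bigl\{\lambda\in K:\int(b_z-w/2)_+\,d\mu(\lambda')\leq m\Bigr\}.
\]
The set $G_z$ is compact by Fatou's lemma. By Lemma~\ref{lem:trans}, each $\lambda$ lies in $G_z$ for all $z$ outside a set of measure $Ce^{-\gamma w/2}/m$. So \eqref{eq:R} gives, for every Borel set $E\subseteq K$,
\begin{equation}\label{eq:G}
\bigl\|\R\bigl(z\mapsto4L\,\mu(E\setminus G_z)\bigr)\bigr\|\leq m\,\mu(E).
\end{equation}

The next lemma says that, when all points of a cube follow their own clocks, the average of the $u_\lambda$ is nearly a psh family.

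\begin{lemma}\label{lem:convex}
Let $P$ be a cube of mass $m\in(0,L^{-20}]$. For $\lambda\in P$, put $\tau^P_\lambda(t)=t$ if $t\leq\tau_P$, and $\tau^P_\lambda(t)=\tau_\lambda(s_P+m(t-\tau_P))$ otherwise. Let
\[
\bar u_P(t)=\frac1m\int_Pu_\lambda(\tau_\lambda^P(t))\,d\mu(\lambda).
\]
Then on $[m^{-9/10},\infty)$ the function $F(\bar u_P(t))$ differs from a convex function by at most $m^{1/2}$.
\end{lemma}

\begin{proof}
Put $\bar\ell=m^{-1}\int_P\ell_\lambda\,d\mu$ and $\Psi(t)=\R\langle\max(\bar\ell,-t)\rangle$ for $t>\tau_*$.

Consider the closed positive current $S=\alpha+\ddc\max(\bar\ell,-t)$ on the product of $X$ with the half-plane $\{t+it':t>\tau_*\}$. Outside $W$ the maximum equals $\bar\ell$, so $S$ is supported over $W$. Let $\Pi=\pi\times\mathrm{id}$. The closed current $\Pi_*S$ has degree $0$, and integration against $\omega^d$ shows that it is the constant $D$. Hence
\[
\ddc\Pi_*(\psi S)=\Pi_*(\ddc\psi\wedge S)\geq-D\omega.
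\]
Integration by parts identifies $D^{-1}\Pi_*(\psi S)$ with $\langle\max(\bar\ell,-t)\rangle$. So $\Psi$ is a continuous $\omega$-psh family, bounded by $2L$, and decreasing and convex in $t$. By Lemma~\ref{lem:F}, $F(\Psi(t))$ is convex. We claim that
\begin{equation}\label{eq:sandwich}
\bar u_P(t+w)\leq\Psi(t)\leq\bar u_P(t-w)+m\qquad\text{for }t\geq w+\tau_*.
\end{equation}
Granting this, for $t\geq m^{-9/10}$ we get $\|\bar u_P(t)-\Psi(t)\|\leq CLw/t+m\leq m^{1/2}$, which proves the lemma.

To prove the claim, observe that \eqref{eq:ultra} also holds for $\tau^P_\lambda$, and that
\begin{equation}\label{eq:localclock}
\frac1m\int_P\min(\kappa,\tau^P_\lambda(t))\,d\mu(\lambda')\leq t,\quad\text{with equality if }\tau_\lambda^P(t)<\infty.
\end{equation}

For the first inequality, write $r_\lambda=\tau^P_\lambda(t+w)$ and $v=m^{-1}\int_P\ell_{\lambda,r_\lambda}d\mu$. Let $x\in X$. If $|y_\lambda(x)|\geq e^{-r_\lambda}$ for all $\lambda\in P$, then $v(x)=\bar\ell(x)$. Otherwise fix $\lambda\in P$ with $|y_\lambda(x)|<e^{-r_\lambda}$. Then $|y_{\lambda'}(x)|\leq e^{-r_\lambda}+Ce^{-\kappa}$, so \eqref{eq:ell} and \eqref{eq:ultra} give $\ell_{\lambda',r_{\lambda'}}(x)\leq C-\min(\kappa,r_\lambda)$. By \eqref{eq:localclock}, $v(x)\leq C-t-w\leq-t$. Thus $v\leq\max(\bar\ell,-t)$, with equality outside $W$, and \eqref{eq:rep} applies.

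For the second inequality, fix $z$. Put $r_\lambda=\tau_\lambda^P(t-w)$ on $P\cap G_z$ and $r_\lambda=\tau_*$ on $P\setminus G_z$, and define $v$ as before. Given $x\in C_z$, choose $\lambda\in P\cap G_z$ minimizing $|y_\lambda(x)|$. By \eqref{eq:ell}, \eqref{eq:near} and \eqref{eq:ultra},
\[
-v(x)\leq C+\frac1m\int_P\bigl(\min(\kappa,r_\lambda)+2\log\kappa+b_z\bigr)d\mu(\lambda')\leq C+(t-w)+2\log\frac1m+\frac w2\leq t.
\]
Here we used \eqref{eq:localclock}, Jensen's inequality and the definition of $G_z$. The bound $-v(x)\leq t$ is clear if $P\cap G_z$ is empty. So $v\geq\max(\bar\ell,-t)$ on $C_z$, with equality outside $W$. Therefore
\[
\langle\max(\bar\ell,-t)\rangle(z)\leq\frac1m\int_P\Phi(z,\lambda,\tau_\lambda^P(t-w))\,d\mu+\frac{4L}m\,\mu(P\setminus G_z).
\]
Apply $\R$ and use \eqref{eq:G}.
\end{proof}

We also need a linear estimate over short periods of the clock. Let $0<h\leq L^{-2}$ and $m=h^{10}$. Let $\mathcal P$ be a family of disjoint cubes of finite level and mass at most $m$, with union $E$. For $\lambda\in P\in\mathcal P$, call an interval $[\tau,\tau']$ \emph{$h$-short} if $\tau\geq\tau_P+w(m)$ and there is $\tau''\in[\tau_P,\tau]$ such that
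\[
s_\lambda(\tau')\leq s_\lambda(\tau'')+10h,\qquad\text{and either }\tau''=\tau_P\text{ or }m(\lambda,\tau'')>2^{-10}m.
\]

\begin{lemma}\label{lem:linear}
Choose measurably an $h$-short interval $I_\lambda=[r_\lambda,r'_\lambda]$ for each $\lambda\in E$. Let $R\supseteq E$ be a cube with $1\leq\tau_R\leq\tau_P$ for all $P\in\mathcal P$. Then
\begin{gather}
\Bigl\|\int_E\bigl(u_\lambda(r_\lambda)-u_\lambda(r'_\lambda)\bigr)d\mu\Bigr\|\leq Ch\Bigl(\frac L{\tau_R}+\mu(E)\Bigr),\label{eq:lin1}\\
\int_E\|u_\lambda(r_\lambda)-u_\lambda(r'_\lambda)\|\,d\mu\leq e^{CL}h.\label{eq:lin2}
\end{gather}
\end{lemma}

\begin{proof}
The second estimate follows from the first and \eqref{eq:R}, since the integrand in \eqref{eq:lin1} is $\R$ of a non-negative function and $\R$ preserves integrals. For the first, we may assume that $\mathcal P$ is finite. By \eqref{eq:ell} and \eqref{eq:rep},
\[
\int_{E\cap G_z}\bigl(\Phi(z,\lambda,r_\lambda)-\Phi(z,\lambda,r'_\lambda)\bigr)d\mu\leq\int\chi\,d\sigma_z,
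\]
where
\[
\chi(x)=\int_{E\cap G_z}\operatorname{length}\bigl(I_{\lambda'}\cap[0,-\ell_{\lambda'}(x)]\bigr)\,d\mu(\lambda').
\]
Fix $\lambda_R\in R$. The function $\chi$ vanishes outside $W\cap\{|y_{\lambda_R}|\leq Ce^{-\tau_R}\}$. On this set $\ell_{\lambda_R,\tau_*}-\ell_{\lambda_R}\geq\tau_R-C$, so its $\sigma_z$-mass is at most $CL/\tau_R$ by \eqref{eq:rep}. In view of \eqref{eq:G}, it suffices to show that $\chi\leq Ch$ on $C_z$.

Given $x\in C_z$, choose $\lambda\in E\cap G_z$ minimizing $|y_\lambda(x)|$, and let $P\in\mathcal P$ contain $\lambda$. The set $P^+=P\cup Q(\lambda,1/m)$ has mass at most $m$. For $\lambda'\in E\setminus P$ we have $I_{\lambda'}\subseteq[\kappa+w,\infty]$. If moreover $\lambda'\notin P^+$, then $2\log\kappa+C\leq w/2$, so by \eqref{eq:near} the point $\lambda'$ contributes at most $(b_z-w/2)_+$. On $P^+$, the integral of $2\log\kappa+C+b_z$ is at most $Cmw$. Hence
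\[
\chi(x)\leq\int_P\operatorname{length}(I_{\lambda'}\cap[0,\kappa])\,d\mu(\lambda')+Cmw,\qquad mw\leq h.
\]
Let $\bar\tau$ be the larger of $\tau_P$ and $\sup\{\tau:m(\lambda,\tau)>2^{-10}m\}$. Between $\tau_P$ and $\min(\kappa,\bar\tau)$, the clock of $\lambda'$ has speed greater than $2^{-10}m$. So this range contributes at most $10\cdot2^{10}h$ to the integral. If $\kappa>\bar\tau$, the number $\tau''$ attached to $I_{\lambda'}$ is at most $\bar\tau$. Then $I_{\lambda'}\cap[\bar\tau,\kappa]$ lies in the fixed interval $I=[\bar\tau,\tau_\lambda(s_\lambda(\bar\tau)+10h)]$. So the remaining range contributes at most $\int_Im(\lambda,\tau)\,d\tau\leq10h$.
\end{proof}

\subsection{A supermartingale}

Set
\[
\nu=10(10\nu_0+6d+30),\qquad\tau_0=L^\nu,\qquad h_+=\tau_0^{-1/10},\qquad h_-=2^{-\lceil L^2\rceil}h_+.
\]
For a cube $P$ of finite level $\tau_P\geq\tau_0$, let $u_P$ be the value of $u_\lambda(\tau_P)$ at some chosen point of $P$. Using \eqref{eq:lip}, and comparing at the scale $\tau_P-L$, we get
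\begin{equation}\label{eq:top}
\|u_\lambda(\tau_P)-u_P\|\leq h_+,\qquad\|u_\lambda(\tau_P)-u_\lambda(\tau_P+w(h_-^{10}))\|\leq h_+\qquad(\lambda\in P).
\end{equation}

Let $h\in\{h_+,h_-\}$. Let $\mathcal P$ be a family of disjoint cubes of finite level at least $\tau_0$ and mass at most $h^{10}$, with union $E$. For $\lambda\in P\in\mathcal P$, define times $a_k$, steps $h_k$ and cubes $P_k$ by $a_0=s_P$, $h_0=h_1=h$, and
\[
a_{k+1}=a_k+h_k,\qquad P_k=Q(\lambda,\tau_\lambda(a_k)),\qquad
h_{k+2}=\begin{cases}h_{k+1}/2&\text{if }\mu(P_k)\leq(h_{k+1}/2)^{10},\\h_{k+1}&\text{otherwise.}\end{cases}
\]
By induction $\mu(P_k)\leq h_{k+2}^{10}$. As $\lambda$ varies, the $P_k$ form a partition of $E$, which is refined as $k$ increases, and $a_0,\dots,a_{k+3}$ are constant on each $P_k$. Let $\EE_k$ be the corresponding conditional expectation: the $\mu$-average over $P_k$, or evaluation if $P_k$ is a point. Put
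\begin{gather*}
Y_k^j=\EE_k\,u[a_{k+j}]\quad(j=1,2,3),\qquad\Gamma_k=\frac{F(Y_k^1)-F(Y_k^2)}{h_{k+1}}\geq0,\\
\epsilon_0=\max_{j=1,2}\|Y_0^j-u_P\|,\qquad\epsilon_{k+1}=\max_{j=1,2}\|Y_{k+1}^j-Y_k^{j+1}\|,\qquad\mathcal E=\sum_{k\geq0}\epsilon_k.
\end{gather*}
Finally, put $\varrho_P=e^{-4\beta\epsilon_0}\Gamma_0$ and $D_k=\|u_\lambda[a_{\max(k-1,0)}]-u_\lambda[a_{k+3}]\|$.

\begin{lemma}\label{lem:mart}
For each $a\in[h,1]$ there is a function $\mathcal X\geq0$ on $E$ such that
\begin{gather}
F(u_\lambda(\tau_P))-F(u_\lambda[s_P+a])\leq\mathcal X+\mathcal E+2h_+,\label{eq:m1}\\
\int_Ee^{-4\beta\mathcal E}\mathcal X\,d\mu\leq3a\Bigl(1+\sum_{P\in\mathcal P}\mu(P)\varrho_P\Bigr).\label{eq:m2}
\end{gather}
Moreover, with an empty maximum interpreted as $0$,
\begin{equation}\label{eq:m3}
\int_E\mathcal E\,d\mu\leq Ch_++CL^2\int_E\max_{k:\,h_k>h_-}D_k\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
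\step{1} Let $\overline V$ be the average of $V_v$ along the segment from $Y_k^3$ to $Y_k^2$. It is constant on $P_k$. By Lemma~\ref{lem:F}(1),
\[
h_{k+2}\Gamma_{k+1}\leq e^{4\beta\epsilon_{k+1}}\int(Y_{k+1}^1-Y_{k+1}^2)\,d\overline V.
\]
Since $\EE_kY_{k+1}^j=Y_k^{j+1}$, we obtain
\[
\EE_k\bigl(e^{-4\beta\epsilon_{k+1}}\Gamma_{k+1}\bigr)\leq\frac{F(Y_k^2)-F(Y_k^3)}{h_{k+2}}\leq\Gamma_k+4h_{k+2}^4.
\]
The last inequality is Lemma~\ref{lem:convex} for $P_k$. It applies because the time $a_{k+1}$ corresponds to a parameter $t\geq h_k/\mu(P_k)\geq\mu(P_k)^{-9/10}$. If $P_k$ is a point, the inequality is trivial.

Put $M_k=e^{-4\beta(\epsilon_0+\dots+\epsilon_k)}\Gamma_k$, so that $\EE_kM_{k+1}\leq M_k+4h_{k+2}^4$. Put also $c_k=(s_P+a+3h-a_{k+1})_+$. Since $c_{k+1}$ is constant on $P_k$, summation by parts gives
\[
\EE_0\sum_k(c_k-c_{k+1})M_k\leq c_0M_0+4\,\EE_0\sum_kc_{k+1}h_{k+2}^4\leq3a(\varrho_P+1).
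\]
Let $k_*$ be the first $k\geq1$ with $a_{k-1}\geq s_P+a$, or $\infty$ if there is none. For $k<k_*$ we have $c_k-c_{k+1}=h_{k+1}$. Thus \eqref{eq:m2} holds for $\mathcal X=\sum_{k<k_*}h_{k+1}\Gamma_k$.

\step{2} For $k\geq1$, the level of $P_k$ is at least that of $P_{k-1}$ plus $h_{k-1}^{-9}$. So \eqref{eq:lip} gives
\begin{equation}\label{eq:past}
\|u_\lambda[a_{k-1}]-u_{\lambda'}[a_{k-1}]\|\leq h_k\qquad(\lambda,\lambda'\in P_k).
\end{equation}
Telescoping, we have $F(u_P)-F(Y_k^1)\leq\mathcal X+\mathcal E$ for every finite $k\leq k_*$. If $k_*<\infty$, then $Y^1_{k_*}\leq u_\lambda[s_P+a]+h$ by monotonicity and \eqref{eq:past}. If $k_*=\infty$, then $h_k\to0$, so the level of $P_k$ tends to infinity. Since $\Phi$ is continuous, $Y_k^1$ then converges uniformly to $u_\lambda(\infty)\leq u_\lambda[s_P+a]$. In both cases \eqref{eq:m1} follows from \eqref{eq:top}.

\step{3} Suppose that $\mu(P_k)>0$, and put $\vartheta_k=1-\mu(P_{k+1})/\mu(P_k)$. For a bounded map $v\colon P_k\to C^0(\PP^d)$,
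\[
\EE_{k+1}v-\EE_kv=\vartheta_k\,\EE_{k+1}v-\frac1{\mu(P_k)}\int_{P_k\setminus P_{k+1}}v\,d\mu.
\]
By Fubini's theorem, $\EE_k\|\EE_{k+1}v-\EE_kv\|\leq2\,\EE_k(\vartheta_k\|v\|)$. For $k\geq1$, apply this to $u[a_{k+2}]$ and $u[a_{k+3}]$, after subtracting the value of $u[a_{k-1}]$ at one point of $P_k$. By \eqref{eq:past},
\[
\EE_k\epsilon_{k+1}\leq4\,\EE_k\bigl(\vartheta_k(D_k+h_k)\bigr).
\]
If $P_k$ is a point, then $\epsilon_{k+1}=0$, and we set $\vartheta_k=0$. Also $\EE_0(\epsilon_0+\epsilon_1)\leq C\,\EE_0(D_0+h_+)$ by \eqref{eq:top}.

Fix $l=2^{-i}h$. The indices $k$ with $h_k=l$ form a finite interval. For all but the last three of them, $(l/2)^{10}<\mu(P_{k+1})\leq\mu(P_k)\leq l^{10}$. So the sum of $\vartheta_k$ over this interval is at most $3+10\log2$. Consequently
\begin{equation}\label{eq:levels}
\int_E\mathcal E\,d\mu\leq Ch_++C\sum_l\int_E\max_{k:\,h_k=l}D_k\,d\mu.
\end{equation}

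There are at most $\lceil L^2\rceil$ values $l>h_-$. For $l\leq h_-$ we use \eqref{eq:lin2}. If $l<h$, let $k_l\geq2$ be the first index with $h_k=l$. The cubes $P_{k_l-2}$ are disjoint and have mass at most $l^{10}$; those which are points contribute nothing. Relative to this family, the interval defining $D_k$ is $l$-short whenever $h_k=l$. Indeed, it starts at least $l^{-9}$ beyond the level of $P_{k_l-2}$. We may take $\tau''=\tau_\lambda(a_{k-2})$, because $a_{k+3}-a_{k-2}\leq9l$, and $\mu(P_{k-2})>(l/2)^{10}$ if $k>k_l$.

If $l=h=h_-$, the same argument applies to the family $\mathcal P$. For $k=0,1$, we first remove the initial segment of length $w(h_-^{10})$, at a cost of $h_+$ by \eqref{eq:top}. Altogether, the terms with $l\leq h_-$ in \eqref{eq:levels} sum to at most $h_++e^{CL}h_-\leq2h_+$. This proves \eqref{eq:m3}.
\end{proof}

\subsection{The main estimate}\label{sec:estimate}

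Put $\eta=1/(4\nu\nu_0)$ and $\eta'=\eta/(2\nu)$. For a given $L$, we call $\lambda\in K$ \emph{heavy} if $m(\lambda,\tau_0)\geq L^{-\eta}/\tau_0=\tau_0^{-1-2\eta'}$, and \emph{light} if $m(\lambda,\tau)\leq\tau^{-1-\eta'}$ for all $\tau\geq\tau_0/2$. Since $m(\lambda,\cdot)$ is decreasing, a point which is heavy for only finitely many $L=2^i$ is light for all large $L$.

\begin{proposition}\label{prop:main}
For each $\varepsilon>0$ there is a constant $A$, depending only on $\varepsilon$ and on uniform constants, such that for all large $L$,
\[
\mu\bigl\{\lambda\text{ heavy or light}:\|u_\lambda(AL)-u_\lambda(\infty)\|>\varepsilon L\bigr\}\leq CL^{-\eta}.
\]
\end{proposition}

\begin{proof}
\step{1} We first reach the scale $\tau_0$. For each $T=2^iAL\leq\tau_0$, apply Lemma~\ref{lem:count} with $\epsilon=(L/T)^\eta$. This is allowed if $A$ is large. Each ball in that lemma has mass at most $C/T$, so their union has mass at most $C\epsilon^{-\nu_0}/L\leq CL^{-3/4}$. There are $O(\log L)$ values of $T$. Choose $A$ so that also $A^{-\eta}/(1-2^{-\eta})\leq\varepsilon/2$. Then, outside a set of mass $L^{-1/2}$,
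\begin{equation}\label{eq:first}
\|u_\lambda(AL)-u_\lambda(\tau_0)\|\leq\varepsilon L/2,\qquad\|u_\lambda(\tau_0/2)-u_\lambda(\tau_0)\|\leq L^{1-3\eta}.
\end{equation}
It remains to show that the drop over $[\tau_0,\infty]$ is $o(L)$ for all heavy or light points outside a set of mass $CL^{-\eta}$.

\step{2} For light points, apply Lemma~\ref{lem:count} with $T=2^i\tau_0$, $i\geq0$, and $\epsilon=T^{-\eta'/(2\nu_0)}$. The light points in each ball have mass at most $CT^{-1-\eta'}$. So we discard a total mass of at most $CL^{-1}\sum_TT^{-\eta'/2}\leq C/L$. The other light points have drop at most $L\sum_TT^{-\eta'/(2\nu_0)}=o(L)$.

\step{3} Let $E$ be the set of heavy points. It is the union of a family $\mathcal P_+$ of at most $L^\eta\tau_0$ cubes of level $\tau_0$. For $\lambda\in E$, let $\tau_1=\tau_1(\lambda)$ be the first element of $\tau_0+\mathbb N$ with $m(\lambda,\tau_1)\leq h_-^{10}$. Then $\tau_1\leq e^{8L^2}$. We claim that, for $\lambda\in E$ outside a set of mass $2L^{-5}$,
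\begin{equation}\label{eq:modulus}
\|u_\lambda[s]-u_\lambda[s']\|\leq CL^{-5}\quad\text{if}\quad s_\lambda(\tau_0)\leq s\leq s'\leq\min(s,s_\lambda(\tau_1))+10h_+.
\end{equation}

\step{3.1} Put $\epsilon=L^{-10}$, and consider the $O(L^{12})$ numbers $T=(1+\epsilon)^i\tau_0$ with $\tau_0/(1-\epsilon)\leq T\leq e^{8L^2}$. Let $\mathcal A$ consist of $\mathcal P_+$ and of the cubes $Q(\lambda,(1-\epsilon)T)$ such that $\lambda\in E$ has drop greater than $\epsilon L$ over $[T,2T]$. By Lemma~\ref{lem:count},
\begin{equation}\label{eq:anchors}
\sum_{R\in\mathcal A}\frac L{\tau_R}\leq L^{\nu_1},\qquad\nu_1=10\nu_0+13.
\end{equation}
Suppose that $\tau_0\leq\tau\leq\tau'\leq\tau_1(\lambda)$, and that no $R\in\mathcal A$ containing $\lambda$ has level in $(\tau,\tau']$. Then
\begin{equation}\label{eq:quiet}
\|u_\lambda(\tau)-u_\lambda(\tau')\|\leq CL^{-7}.
\end{equation}
Indeed, $[\tau,\tau']$ is covered by $[\tau,(1+3\epsilon)\tau]$, to which \eqref{eq:lip} applies, and by $O(L^2)$ intervals $[T,2T]$ with drop at most $\epsilon L$.

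\step{3.2} We prove \eqref{eq:modulus} when $s'\leq s_\lambda(\tau_1)$. Discard the cubes $R\in\mathcal A$ with $\epsilon\tau_R\mu(R)\leq10h_+$. By \eqref{eq:anchors}, their union has mass at most $10h_+L^{\nu_1+9}\leq L^{-5}$. Let $\lambda$ be a remaining point, and put $\tau=\tau_\lambda(s)$ and $\tau'=\tau_\lambda(s')$. No $R\in\mathcal A$ containing $\lambda$ has level in $(\tau/(1-\epsilon),\tau']$, since the clock would advance by more than $10h_+$ on $[(1-\epsilon)\tau_R,\tau_R]$. The assertion follows from \eqref{eq:lip} and \eqref{eq:quiet}.

\step{3.3} It remains to bound the drop between the times $s_\lambda(\tau_1)$ and $s_\lambda(\tau_1)+10h_+$. Apply Lemma~\ref{lem:mart} to the family $\mathcal P_-$ of cubes $Q(\lambda,\tau_1(\lambda))$, $\lambda\in E$, with
\[
h=h_-,\qquad a=10h_+,\qquad\beta=\lceil L^6\rceil.
\]
To $P\in\mathcal P_-$ attach the cube $R\in\mathcal A$ which contains it and has the largest level not exceeding $\tau_P$. By \eqref{eq:quiet} and \eqref{eq:top}, $\|u_P-u_R\|\leq1/\beta$. So Lemma~\ref{lem:F}(1) gives
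\[
\varrho_P\leq\frac{e^4}{h_-}\int(Y_0^1-Y_0^2)\,dV_{u_R}.
\]
The interval between the times $s_P+h_-$ and $s_P+2h_-$ is $h_-$-short. Apply \eqref{eq:lin1} to the cubes attached to each $R$, and sum over $R$ using \eqref{eq:anchors}. This gives $\sum_P\mu(P)\varrho_P\leq CL^{\nu_1}$. By \eqref{eq:m2} and \eqref{eq:m3},
\[
\int_Ee^{-4\beta\mathcal E}\mathcal X\,d\mu\leq Ch_+L^{\nu_1},\qquad\int_E\mathcal E\,d\mu\leq Ch_+.
\]
Hence $\mathcal E$ and $\mathcal X$ are both at most $L^{-6d-5}$ outside a set of mass $Ch_+L^{\nu_1+6d+5}\leq L^{-5}$. There, \eqref{eq:m1} and Lemma~\ref{lem:F}(3) bound the drop by $CL^{-5}$. This proves \eqref{eq:modulus}.

\step{4} Apply Lemma~\ref{lem:mart} once more, now to $\mathcal P_+$, with
\[
h=h_+,\qquad a=1,\qquad\beta=\lceil\log L\rceil.
\]
Once $a_k\geq s_\lambda(\tau_1)$, the steps are halved, with a delay of two indices, until they reach $h_-$. Thus $a_{k+3}\leq s_\lambda(\tau_1)+7h_+$ whenever $h_k>h_-$, and \eqref{eq:modulus} applies to the corresponding $D_k$. By \eqref{eq:m3}, we get $\int_E\mathcal E\,d\mu\leq CL^{-2}$.

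Let $P\in\mathcal P_+$ have mass $m$, so that $L^{-\eta}\leq m\tau_0\leq1$. Since $\tau_0/2\geq m^{-9/10}$, Lemma~\ref{lem:convex} gives
\[
\varrho_P\leq\Gamma_0\leq\frac{F(\bar u_P(\tau_0/2))-F(\bar u_P(\tau_0))}{m\tau_0/2}+1\leq\frac{2L^\eta}m\int_P\|u_\lambda(\tau_0/2)-u_\lambda(\tau_0)\|\,d\mu+1.
\]
By \eqref{eq:first}, we obtain $\sum_P\mu(P)\varrho_P\leq CL^{1-2\eta}$. So by \eqref{eq:m2}, we have $\mathcal E\leq1/\beta$ and $\mathcal X\leq L^{1-\eta}$ outside a set of mass $CL^{-\eta}$. As $u_\lambda[s_P+1]=u_\lambda(\infty)$, it follows there from \eqref{eq:m1} and Lemma~\ref{lem:F}(3) that
\[
\|u_\lambda(\tau_0)-u_\lambda(\infty)\|\leq C(\log L)^dL^{1-\eta}+CL/\log L=o(L).\qedhere
\]
\end{proof}

\subsection{The restriction formula}

We use two theorems of Guan and Zhou. The first is strong openness \cite{GZ15a}: on a compact manifold, $\I(\varphi)=\I((1+\delta)\varphi)$ for small $\delta>0$. The second is the following lower bound \cite{GZ15b}; see also \cite{Gua19}. If $\chi$ is psh and $f$ is holomorphic near a point, and $|f|^2e^{-\chi}$ is not integrable near that point, then for every neighbourhood $O$ of it,
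\begin{equation}\label{eq:GZ}
\liminf_{L\to\infty}\ e^L\int_{O\cap\{\chi<-L\}}|f|^2>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Steps 1--4 prove (1). We may assume that $\varphi\leq-1$, and we choose the very ample line bundle so that $\varphi$ is $\theta$-psh.

\step{1} We define $Z$. For a smooth member $H$ and a point $x\in H$, a general projection is defined along $H$, and its restriction to $H$ is unramified at $x$. By compactness, there are finitely many projections, defined along $H$, such that every point of $H$ is unramified for one of them. By properness, the same projections have this property for all members in a non-empty Zariski open set. Let $\Lambda_1$ be the intersection of this set with the sets $\Lambda^\circ$ of these projections.

Choose a rational $\delta>0$ with $\I(\varphi)=\I((1+\delta)\varphi)$, and then $\varepsilon>0$ with
\begin{equation}\label{eq:eps}
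(1+\delta)\bigl(1-(D+1)\varepsilon\bigr)>1.
\end{equation}
Let $A\geq2$ be a constant as in Proposition~\ref{prop:main} for all our projections. It does not depend on $B$ or $\mu$. Fix an integer $j\geq4nA/\varepsilon$, and put locally $\varphi_j=j^{-1}\log\sum_i|g_i|^2$, where the $g_i$ generate $\I(j\varphi)$. Demailly's estimates \cite[Proposition~3.1]{Dem92} say that, locally and for small $r$,
\begin{equation}\label{eq:dem}
\varphi(x)-O(1)\leq\varphi_j(x)\leq\sup_{\operatorname{dist}(x,x')\leq r}\varphi(x')+\frac{2n}j\log\frac1r+O(1).
\end{equation}
The sheaf $\I((1+\delta)\varphi_j)$ is an algebraic multiplier ideal. By \cite[Example~9.5.9]{Laz04}, formula \eqref{eq:res} holds for $(1+\delta)\varphi_j$ on a non-empty Zariski open subset of $\Lambda_1$. Let $Z$ be the complement of this subset in $\Lambda$.

\step{2} The set $\mathcal B(\varphi)\setminus Z$ is Borel. Indeed, it is the locus where one of finitely many integrals $\int_{H\cap O}|f|^2e^{-\varphi}$ is infinite, with $f$ a local generator of $\I(\varphi)$, and these integrals are lower semicontinuous in $H$. Suppose that it does not have logarithmic capacity zero. By Lemma~\ref{lem:adapted}, it contains the support of an adapted measure $\mu$, for some ball $B\Subset\Lambda\setminus Z$.

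Proposition~\ref{prop:main} remains valid for $\phi=\max(\varphi,-L)$. To see this, approximate $\phi$ by a decreasing sequence of smooth negative $\theta$-psh functions \cite{BK07}. The functions $u_\lambda(\tau)$ converge pointwise, the constants do not depend on the approximation, and Fatou's lemma applies.

Let $L$ run over the powers of $2$. Each point of the support is heavy or light for infinitely many $L$. By the Borel--Cantelli lemma, there are $H=H_\lambda\in\mathcal B(\varphi)\setminus Z$ and infinitely many $L$ such that, for all our projections,
\begin{equation}\label{eq:good}
\|u_\lambda(AL)-u_\lambda(\infty)\|\leq\varepsilon L.
\end{equation}
From now on, $L$ tends to infinity through these values, and $O(\cdot)$ refers to this limit.

\step{3} Fix $x_0\in H$, and a projection whose restriction to $H$ is unramified at $x_0$. Take affine coordinates $z$ near $\pi(x_0)$. Then $(z,\lambda')$ are coordinates on the incidence variety near $(x_0,\lambda)$. Let $\mathcal M$ denote the mean over the product of the balls of radius $e^{-AL}$ about $z$ and $\lambda$. By \eqref{eq:L1}, the function $\mathcal M\Phi-\Phi(\cdot,\lambda)$ differs from $u_\lambda(AL)-u_\lambda(\infty)$ by $O(e^{-2L})$ in $L^1$. By \eqref{eq:good}, it is at most $\varepsilon L+1$ outside a set of measure $O(e^{-2L})$.

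In our coordinates, $D\Phi-\psi$ is the sum of $\psi$ over the other sheets. It is $(D-1)\omega$-psh, so it satisfies the mean value inequality up to $O(1)$. Hence there is a fixed neighbourhood $O$ of $x_0$ in $H$ such that
\[
\mathcal M\phi(x)\leq\phi(x)+D\varepsilon L+O(1)
\]
for $x\in O$ outside a set of volume $O(e^{-2L})$. Moving the centre of the mean by $O(e^{-2AL})$ changes $\mathcal M\phi$ by $O(Le^{-AL})$, and $\phi$ is at most its mean plus $O(1)$. Since the incidence variety submerses onto $X$, we conclude that, for the same points $x$,
\begin{equation}\label{eq:sup}
\sup_{\operatorname{dist}(x,x')\leq e^{-2AL}}\varphi(x')\leq\max(\varphi(x),-L)+D\varepsilon L+O(1),
\end{equation}
where $x'$ ranges over $X$.

\step{4} By \eqref{eq:dem} and \eqref{eq:sup}, we have $\varphi_j\leq-(1-(D+1)\varepsilon)L+O(1)$ on $O\cap\{\varphi<-L\}$, apart from a set of volume $O(e^{-2L})$. Let $f\in\I(\varphi)_{x_0}$. Then $f\in\I((1+\delta)\varphi_j)_{x_0}$, by the choice of $\delta$ and \eqref{eq:dem}. As $H\notin Z$, the function $|f|^2e^{-(1+\delta)\varphi_j}$ is integrable on $O$, after shrinking $O$. By \eqref{eq:eps},
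\[
\int_{O\cap\{\varphi<-L\}}|f|^2=O\bigl(e^{-(1+\delta)(1-(D+1)\varepsilon)L}+e^{-2L}\bigr)=o(e^{-L}).
\]
If $\varphi|_H\equiv-\infty$, this forces $f|_H=0$. Otherwise \eqref{eq:GZ} shows that $f|_H\in\I(\varphi|_H)_{x_0}$. Since $x_0$ and $f$ are arbitrary, \eqref{eq:res} holds for $H$. This contradicts $H\in\mathcal B(\varphi)$ and proves (1).

\step{5} We prove (2). Let $\Sigma$ have logarithmic capacity zero, and take $\mu$ as in Lemma~\ref{lem:polar}. For $H'\in\Lambda$, let $y_{H'}$ be a defining section whose coefficient vector has norm one. Put
\[
\varphi_0=\int\log|y_{H'}|\,d\mu(H')\leq0,\qquad\varphi=-\log(1-\varphi_0).
\]
By Fubini's theorem $\varphi_0$ is integrable, so it is $\alpha$-psh. Then $\varphi$ is $\alpha$-psh with zero Lelong numbers, and $\I(\varphi)=\mathcal O_X$ by Skoda's theorem. On a member $H$ we have $|y_{H'}|\leq C\operatorname{dist}(H,H')$. Hence $\varphi|_H\equiv-\infty$ for all $H\in\Sigma$, and $\Sigma\subseteq\mathcal B(\varphi)$.
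\end{proof}

\begin{remark}
The failure in (2) does not depend on allowing $\varphi|_H\equiv-\infty$. Let $f$ define an irreducible ample divisor contained in no member of $\Lambda$, and replace $\varphi$ by $\max(\varphi,\log|f|^2)$. The multiplier ideal on $X$ is still trivial. The restriction to each smooth $H\in\Sigma$ is $\log|f|^2$, whose multiplier ideal is neither zero nor trivial.
\end{remark}

\begin{remark}\label{rmk:pencil}
If $\varphi=(n-1)\log|x|^2$ in coordinates centred at a point of $X$, then every member through that point belongs to $\mathcal B(\varphi)$. So $Z$ is needed in Theorem~\ref{thm:main}.

If $\dim p(X)=1$, the members of $\Lambda$ are sums of fibres of the Stein factorization $X\to Y$ of $p$. By the fibration theorem of \cite{Xia22}, a smooth member can violate \eqref{eq:res} only if it contains a fibre over a certain polar subset of the curve $Y$. Pulling back quasi-psh functions from $Y$, one can make all members containing a fibre over any prescribed polar set exceptional. For $N\geq2$ this produces infinitely many hyperplanes in $\mathcal B(\varphi)$, so the hypothesis of Theorem~\ref{thm:main} cannot be dropped.
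\end{remark}

\begin{remark}
Our proof is global, notably in the mass bound \eqref{eq:total}. We do not know whether the capacity statement extends to linear systems on non-compact manifolds.
\end{remark}

\begin{corollary}\label{cor:curve}
Let $\varphi$ and $Z$ be as in Theorem~\ref{thm:main}(1). For every locally closed smooth complex curve $Y\subseteq\Lambda\setminus Z$, formula \eqref{eq:res} holds for all $H\in Y$ outside a polar subset of $Y$.
\end{corollary}

\begin{proof}
Local parametrizations of $Y$ are bi-Lipschitz, so they preserve finiteness of the logarithmic energy. Thus the Borel set $\mathcal B(\varphi)\cap Y$ has classical logarithmic capacity zero in each chart of $Y$.
\end{proof}

\begin{corollary}
Assume that $\dim p(X)\geq2$, and let $\varphi$ be quasi-psh on $X$. Outside the union of countably many proper subvarieties and a set of logarithmic capacity zero, every $H\in\Lambda$ is smooth and satisfies $\I(k\varphi|_H)=\I(k\varphi)|_H$ for all real $k>0$.
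\end{corollary}

\begin{proof}
As in \cite{Xia22}, strong openness on $X$ and on $H$ reduces the statement to rational $k$. Apply Theorem~\ref{thm:main} to each of these multiples of $\varphi$.
\end{proof}

\end{document}
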